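\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cub}{\mathord{\square}}

\begin{document}

\title{Hopf formulae for arbitrary higher extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
\noindent
The higher Hopf formulae are shown to be invariant for every functor from a category with a class of extensions to a semi-abelian category, without assuming enough projectives. For functors that preserve extensions, and so for every Birkhoff subcategory, the formula of an arbitrary $n$-fold extension is compared with homology, up to error terms none of which can be omitted. The denominators are computed as joins of commutators, in all degrees and in every semi-abelian category.
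\end{abstract}

\section{Introduction}

Hopf's formula \cite{Hopf} expresses the second integral homology of a group $A\cong X/K$, with $X$ free, as $([X,X]\cap K)/[K,X]$. Brown and Ellis \cite{BE} extended it to all degrees. In their theorem the single quotient is replaced by a cube of quotients $(P_S)_{S\subseteq n}$, where $n=\{0,\dots,n-1\}$, with initial vertex $X=P_n$ and terminal vertex $A=P_\varnothing$. The cube must be an \emph{$n$-fold extension}, a surjectivity condition which is missing from \cite{BE} but cannot be left out \cite{DIP}. Write $p_i\colon X\to P_{n\setminus\{i\}}$ for the edges leaving $X$, and $K_J$ for the intersection of the kernels $K[p_i]$ with $i\in J$, so that $K_\varnothing=X$. Then
\[
H_{n+1}(A)\cong\frac{[X,X]\cap K_n}{\prod_{J\subseteq n}[K_J,K_{n\setminus J}]},
\]
provided that
\begin{align}
H_{n-|T|+2}(P_T)&=0\quad\text{for }\varnothing\neq T\subseteq n,\label{M}\\
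H_{n-|T|+1}(P_T)&=0\quad\text{for }\varnothing\neq T\subsetneq n.\label{E}
\end{align}
Notice that no vertex has to be free, and that the denominator is explicit.

Building on Janelidze's double central extensions \cite{Jan}, Everaert, Gran and Van der Linden \cite{EGV} obtained Hopf formulae in semi-abelian monadic categories. Everaert \cite{Ev} then proved their invariance directly. He considers a semi-abelian category with a class of extensions $\Ec$, enough $\Ec$-projectives and a strongly $\Ec$-Birkhoff subcategory $\Bc$, whose unit at $X$ has kernel $[X]$. His theorem says that, up to isomorphism,
\begin{equation}\label{hopf}
\Delta P=\frac{[X]\cap K_n}{[P]}
\end{equation}
is the same for all \emph{$n$-fold presentations} of $A$, that is, for all $n$-fold extensions of $A$ whose other vertices are projective. Here $[P]$ is the recursively defined subobject of $X$ that must be divided out to make $P$ central. Duckerts-Antoine \cite{DA} extended the theory to certain reflections of descent-exact homological categories with enough projectives. Recently Culot and Everaert \cite{CE}, in degree one, and Afsa and Van der Linden \cite{AV}, in all degrees, compared comonadic homology with \v Cech derived functors. In all these comparisons the presentations are projective. Goedecke and Van der Linden \cite{GV} described homology as a limit over all extensions of an object, a description which makes sense without projectives.

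The denominator has been known in special cases. For abelianisation, Rodelo and Van der Linden \cite{RV1} showed that binary commutators suffice under the \emph{Smith is Huq} condition, and that they do not suffice for loops. Without that condition, Hartl and Van der Linden \cite{HV} treated $n=2$ by means of a ternary Higgins commutator. For the reflection to nilpotent objects, Gran, Gray and Volpe \cite{GGV} recently treated $n=1$. The expectation that commutators of higher arity should govern all degrees comes from Van der Linden and his collaborators (see \cite{HV,RV1,SV}).

The purpose of this article is to obtain both features of the theorem of Brown and Ellis in general. We start from any category $\Cc$ with a class of extensions and any functor $V$ from $\Cc$ to a semi-abelian category, which takes the place of $[\cdot]$. Every $n$-fold extension $P$ then has a Hopf formula $\Delta P$, and we prove three things about it.

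First, it is invariant with no further hypothesis. Two arrows $P\to Q$ which agree on the terminal vertex induce the same arrow on Hopf formulae after $P$ has been refined (Theorem~\ref{local}). Hence any two presentations of an object have canonically isomorphic formulae (Corollary~\ref{invariance}). Moreover, the formulae of all $n$-fold extensions of $A$ form a pro-object $H_{n+1}(A)$, even if $A$ has no presentation.

Second, suppose that $V$ sends extensions to regular epimorphisms, as $[\cdot]$ always does. Then this homology has a long exact sequence, and for \emph{every} $n$-fold extension $P$ of $A$ the canonical arrow
\[
H_{n+1}(A)\longrightarrow\Delta P
\]
fails to be an isomorphism only by subquotients of the objects in \eqref{M} and \eqref{E} (Theorem~\ref{main}). It is a monomorphism under \eqref{M} and a regular epimorphism under \eqref{E}. None of these conditions can be dropped (Proposition~\ref{sharp}).

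Third, we compute $[P]$ for every Birkhoff subcategory of every semi-abelian category (Theorem~\ref{denominator}). For abelianisation the answer is the join of Higgins commutators
\begin{equation}\label{abformula}
[P]=\bigvee[K_{J_1},\dots,K_{J_r}],
\end{equation}
taken over all sets $\{J_1,\dots,J_r\}$ of at least two pairwise disjoint subsets of $n$ with union $n$, the empty subset being allowed. No term of this join is redundant (Proposition~\ref{irredundant}).

Several ideas are borrowed. Linking two arrows of cubes by homotopies, one direction at a time, is the method of \cite{DIP} for free presentations of groups. Refining instead of lifting, and keeping the resulting pro-object, is modelled on Verdier's hypercoverings \cite{AM}. When there are enough projectives, the long exact sequence for a Birkhoff subcategory is Everaert's \cite{EvThesis}; see \cite[Theorem 2.6]{GV}.

Throughout, $\Ac$ is a semi-abelian category \cite{JMT}, and we use the following standard facts \cite{BB}. Regular epimorphisms are pullback-stable and are the cokernels of their kernels. Direct images preserve joins, and along regular epimorphisms they preserve normality. Finally, by the Short Five Lemma,
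\begin{equation}\label{proto}
Y=K[q]\vee W\quad\text{whenever $W\le Y$ and $q\colon Y\to Y'$ satisfies $q(W)=Y'$.}
\end{equation}

\section{Higher extensions and covers}

Let $\Cc$ be a category and $\Ec$ a class of arrows of $\Cc$, called \emph{extensions}. We assume only that $\Ec$ contains the isomorphisms, that it is closed under composition, and that pullbacks of extensions along arbitrary arrows exist and are extensions.

\begin{example}
A class of extensions in the sense of \cite{Ev} is of this kind, with $\Cc$ the full subcategory $\Ac_\Ec$ of the domains and codomains of its members. So are the regular epimorphisms of any regular category, for instance of monoids, of quandles, of finite groups or of sheaves of groups.
\end{example}

An \emph{$n$-fold arrow} is a functor $P\colon\Pc(n)^{\mathrm{op}}\to\Cc$. Each direction $i<n$ exhibits it as an arrow $\delta_iP\colon P^+\to P^-$ of $(n-1)$-fold arrows, where $P^+$ consists of the vertices $P_S$ with $i\in S$ and $P^-$ of the others. When the direction is understood we describe $P$ by giving $\delta_iP$, and a natural transformation $f$ by giving the pair $(f^+,f^-)$.

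\begin{definition}
An $n$-fold arrow $P$ is an \emph{$n$-fold extension} (of $P_\varnothing$) if, for every nonempty $S\subseteq n$, the limit $M_SP=\lim_{T\subsetneq S}P_T$ exists and $P_S\to M_SP$ is an extension. It is an \emph{$n$-fold presentation} if moreover $P_S$ is $\Ec$-projective for every $S\neq\varnothing$. A \emph{cover} is a natural transformation between $n$-fold extensions which, as an $(n+1)$-fold arrow, is an $(n+1)$-fold extension.
\end{definition}

We recall the following from \cite[Section 1]{EGoV}. This definition is equivalent to the inductive one of \cite{Ev}. In the category of $n$-fold extensions the covers satisfy our three assumptions on $\Ec$, with pullbacks computed vertexwise. For any $i$, an $n$-fold arrow $P$ is an $n$-fold extension if and only if $\delta_iP$ is a cover. An arrow $h\colon P'\to P$ of $n$-fold extensions, $n\ge1$, is a cover if and only if $h^-$ and $P'^+\to P'^-\times_{P^-}P^+$ are covers.

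In terms of vertices, $h$ is a cover if and only if $h_\varnothing$ and all the arrows
\begin{equation}\label{relative}
P'_S\longrightarrow M_SP'\times_{M_SP}P_S\qquad(S\ne\varnothing)
\end{equation}
are extensions. Note also that $M_SP$ exists as soon as the condition in the definition holds for the nonempty proper subsets of $S$: it is built from $P_\varnothing$ by successively pulling back the extensions $P_T\to M_TP$.

\begin{lemma}\label{lifting}
Let $P$ and $Q$ be $n$-fold extensions, $D\subseteq\Pc(n)$ a nonempty family closed under taking subsets, and $u\colon P|_D\to Q|_D$ a natural transformation.
\begin{enumerate}
\item There are a cover $h\colon P'\to P$ which is the identity on $D$ and an arrow $v\colon P'\to Q$ which extends $u$.
\item If $P$ is a presentation, every cover $h\colon P'\to P$ with $h_\varnothing=1$ has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $D$ put $P'=P$, $h=1$ and $v=u$. Treat the sets $S\notin D$ in order of increasing size, and put
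\[
P'_S=(M_SP'\times_{M_SP}P_S)\times_{M_SQ}Q_S,
\]
with $h_S$ and $v_S$ the projections. Then \eqref{relative} is a pullback of $Q_S\to M_SQ$, and its codomain maps to $M_SP'$ by a pullback of $P_S\to M_SP$. So $P'$ is an $n$-fold extension and $h$ is a cover.

(2) A section defined on the proper subsets of $S$ determines, together with $1_{P_S}$, an arrow $P_S\to M_SP'\times_{M_SP}P_S$. Lift it along \eqref{relative}.
\end{proof}

We write $R_iP$ for the kernel pair of the cover $\delta_iP$. It is an $(n-1)$-fold extension, with projections $\pi_1,\pi_2\colon R_iP\to P^+$ and diagonal $s$. Iterating this construction gives the object of cubes that is also used in \cite{RV2}.

\begin{lemma}\label{cubes}
For every $n$-fold extension $P$ there is an object $\cub P$ whose generalised elements are the families $(x_S)_{S\subseteq n}$ of generalised elements of $P_n$ such that $p_ix_S=p_ix_{S\cup\{i\}}$ for all $S$ and $i$. We have $\cub P=\cub R_iP$ for each $i<n$, and the functor $\cub$ sends covers to extensions.
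\end{lemma}
\begin{proof}
For $n=0$ take $\cub P=P$. For $n\geq1$, a family $(x_S)_S$ for $P$ is the same as a family $((x_S,x_{S\cup\{i\}}))_{S\not\ni i}$ for $R_iP$. This gives existence by induction. For the last claim it suffices to see that a cover $h\colon P'\to P$ induces a cover $R_iP'\to R_iP$. With $W=P'^-\times_{P^-}P^+$, this arrow factors as
\[
P'^+\times_{P'^-}P'^+\longrightarrow W\times_{P'^-}W\longrightarrow P^+\times_{P^-}P^+.
\]
The first factor is a composite of two pullbacks of $P'^+\to W$, and the second is a pullback of $h^-$.
\end{proof}

The object $\cub P$ carries commuting idempotents $e_i$ ($i<n$), given by $(e_ix)_S=x_{S\setminus\{i\}}$. There is also an arrow $t\colon\cub P\to P_n$, given by $tx=x_n$, which is split by the constant families.

\section{The Hopf formula of an extension}

We shall often use the following properties of idempotents.

\begin{lemma}\label{idempotents}
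Let $(e_a)_{a\in\Omega}$ be a finite family of commuting idempotents on an object $Y$ of a semi-abelian category.
\begin{enumerate}
\item If $q\colon Y\to Y'$ is a regular epimorphism and $qe_a=e'_aq$ for commuting idempotents $e'_a$, then $q(\bigcap_aK[e_a])=\bigcap_aK[e'_a]$.
\item For $F\subseteq\Omega$ put $Y_F=\bigcap_{a\in F}K[e_a]\cap\bigcap_{a\notin F}\im e_a$. Then $Y=\bigvee_FY_F$. More generally, for subsets $\Omega_1,\dots,\Omega_l$ of $\Omega$, the subobject $\bigcap_jK[\prod_{a\in\Omega_j}e_a]$ is the join of those $Y_F$ for which $F$ meets every $\Omega_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel and the image of each $e_a$ are stable under the other idempotents. By induction it thus suffices to prove (1), and the first claim of (2), for a single idempotent $e$. The latter is \eqref{proto}. For (1), the subobject $W=q^{-1}(K[e'])$ is stable under $e$ and contains $K[e]$, so $W=K[e]\vee e(W)$. Since $q$ kills $e(W)$, we get $K[e']=q(W)=q(K[e])$.

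Finally, the intersection $W$ in (2) is stable under all $e_a$, so $W=\bigvee_F(W\cap Y_F)$. On $Y_F$ the product $\prod_{a\in\Omega_j}e_a$ is zero if $F$ meets $\Omega_j$, and is the identity otherwise.
\end{proof}

From now on we fix a functor $V\colon\Cc\to\Ac$.

\begin{definition}
For an $n$-fold extension $P$, consider the subobjects
\[
Z(P)=\bigcap_{i<n}K[Vp_i]\qquad\text{and}\qquad[P]=Vt\Bigl(\bigcap_{i<n}K[Ve_i]\Bigr)
\]
of $VP_n$. The \emph{Hopf formula} of $P$ is $\Delta P=Z(P)/[P]$.
\end{definition}

This makes sense: $[P]$ is normal in $VP_n$ because $Vt$ is a split epimorphism, and $[P]\le Z(P)$ because $p_it=p_ite_i$. For $n=0$ we have $Z(P)=[P]=VP$ and $\Delta P=0$. The constructions are functorial, and we write $f_*\colon\Delta P\to\Delta Q$ for the arrow induced by $f\colon P\to Q$.

\begin{lemma}\label{recursion}
In every direction $i<n$ we have $[P]=V\pi_2([R_iP]\cap K[V\pi_1])$. In particular, $[P]\le[P^+]$.
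\end{lemma}
\begin{proof}
Let $t'\colon\cub P=\cub R_iP\to R_iP$, with values in the initial vertex, be the arrow $t$ of $R_iP$. Then $t=\pi_2t'$ and $t'e_i=s\pi_1t'$. The regular epimorphism $\bigcap_{j\neq i}K[Ve_j]\to[R_iP]$ induced by $Vt'$ therefore intertwines the idempotents $Ve_i$ and $V(s\pi_1)$. Apply Lemma~\ref{idempotents}(1).
\end{proof}

We say that $V$ \emph{preserves extensions} if it sends them to regular epimorphisms.

\begin{example}\label{birkhoff}
In the setting of \cite{Ev}, take $\Cc=\Ac_\Ec$ and $VX=[X]$. Then $Z(P)=[P_n]\cap K_n$, and Lemma~\ref{recursion} is the recursion by which the denominator is defined in \cite[Section 2]{Ev}. Thus $\Delta P$ is the formula \eqref{hopf}, and $P$ is central if and only if $[P]=0$. This functor $V$ preserves extensions, since the naturality square of the unit at an extension is a double extension, and a double extension restricts to an extension between kernels.
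\end{example}

The inclusion $Z(P)\le Z(P^+)$ induces an arrow $\Delta P\to\Delta P^+$. Its kernel is
\[
G_iP=\frac{Z(P)\cap[P^+]}{[P]}.
\]

\begin{lemma}\label{baer}
If $f,g\colon P\to Q$ satisfy $f^-=g^-$ in direction $i$, then $f_*$ and $g_*$ agree on $G_iP$.
\end{lemma}
\begin{proof}
Let $\kappa\colon VQ_n\to VQ_n/[Q]$ be the quotient. By \eqref{proto}, $[R_iQ]$ is the join of $[R_iQ]\cap K[V\pi_1]$ and $Vs([Q^+])$. The arrows $\kappa V\pi_1$ and $\kappa V\pi_2$ both vanish on the first subobject, by Lemma~\ref{recursion}, and they agree on the second. So they agree on $[R_iQ]$. The arrow $\langle f^+,g^+\rangle\colon P^+\to R_iQ$ carries $[P^+]$ into $[R_iQ]$. Hence $\kappa Vf_n$ and $\kappa Vg_n$ agree on $[P^+]$.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $V$ preserves extensions.
\begin{enumerate}
\item A cover $h\colon P'\to P$ induces a regular epimorphism $[P']\to[P]$, and $K[h_*]$ is the image of $Z(P')\cap K[Vh_n]$ in $\Delta P'$. In particular, $\Delta P\to\Delta P^+\to\Delta P^-$ is exact in every direction.
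\item If $f\colon P\to Q$ satisfies $f^-=1$ in direction $i$, then $f_*(G_iP)=G_iQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{cubes}, $V\cub h$ is a regular epimorphism, so the first claim follows from Lemma~\ref{idempotents}(1). By \eqref{proto}, the inverse image of $[P]$ in $Z(P')$ is then $(Z(P')\cap K[Vh_n])\vee[P']$. For the exact sequence use the cover $\delta_iP$.

(2) Let $W=(P^+\times_{Q^-}Q^+\to Q^-)$, with projections $a\colon W\to P$ and $b\colon W\to Q$. Since $b^+$ is a cover, $[W^+]\to[Q^+]$ is a regular epimorphism. Pulling it back to $[Q^+]\cap K[Vq_i]=Z(Q)\cap[Q^+]$ shows that $b_*(G_iW)=G_iQ$. By Lemma~\ref{baer}, $b_*$ and $f_*a_*$ agree on $G_iW$, and $a_*(G_iW)\le G_iP$.
\end{proof}

\section{Higher central extensions and commutators}

In this section $\Cc$ is semi-abelian, $\Ec$ is the class of regular epimorphisms, and $V$ preserves extensions. This covers every Birkhoff subcategory, by Example~\ref{birkhoff}.

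Let $(L_a)_{a\in\Omega}$ be a finite nonempty family of subobjects of an object $X$. On the coproduct $C=\coprod_aL_a$, let $c_a$ be the idempotent which is zero on $L_a$ and the identity on the other summands. We write
\[
[L_a\mid a\in\Omega]_V
\]
for the image of the cross-effect $\bigcap_aK[Vc_a]$ under $VC\to VX$. For the identity functor this is the \emph{Higgins commutator} of \cite{HV}, written without subscript.

We need two observations. First, let $\varnothing\neq F\subseteq\Omega$. The image in $VX$ of the subobject $(VC)_F$ of Lemma~\ref{idempotents} is $[L_a\mid a\in F]_V$, because $\prod_{a\notin F}c_a$ splits through $\coprod_{a\in F}L_a$. Second, if $\phi\colon\Omega\to\Omega'$ is surjective and $L_a\le L'_{\phi(a)}$ for all $a$, then
\begin{equation}\label{monotone}
[L_a\mid a\in\Omega]_V\le[L'_b\mid b\in\Omega']_V.
\end{equation}
Indeed, the induced arrow $\psi\colon C\to C'$ satisfies $c'_b\psi=\psi\prod_{\phi(a)=b}c_a$, so $V\psi$ carries one cross-effect into the other.

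By a \emph{splitting} of $n$ we mean a set of pairwise disjoint subsets of $n$ with union $n$. It is a partition, to which the empty set may have been added.

\begin{theorem}\label{denominator}
For every $n\ge1$ and every $n$-fold extension $P$,
\[
[P]=\bigvee_F\,[K_J\mid J\in F]_V,
\]
where $F$ runs through the splittings of $n$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{idempotents}(2) to the idempotents $e_i$ of $\cub P$. The subobject $(\cub P)_J$ consists of the families with $x_S=x_J$ for $S\supseteq J$ and $x_S=0$ otherwise. Such a family lies in $\cub P$ exactly when $x_J$ lies in $K_J$. So $t$ identifies $(\cub P)_J$ with $K_J$, and we obtain a regular epimorphism
\[
\sigma\colon C=\coprod_{J\subseteq n}K_J\longrightarrow\cub P
\]
such that $t\sigma$ is induced by the inclusions. It satisfies $e_i\sigma=\sigma\varepsilon_i$, where $\varepsilon_i=\prod_{J\ni i}c_J$. Since $V\sigma$ is a regular epimorphism, Lemma~\ref{idempotents}(1) shows that $[P]$ is the image of $\bigcap_iK[V\varepsilon_i]$ in $VP_n$. By Lemma~\ref{idempotents}(2), $[P]$ is therefore the join of the $[K_J\mid J\in F]_V$ over all $F\subseteq\Pc(n)$ with union $n$.

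Given such an $F$, choose for each $i<n$ a member of $F$ containing $i$. Let $\phi(J)\subseteq J$ be the set of those $i$ for which $J$ was chosen. Then $\phi(F)$ is a splitting and $K_J\le K_{\phi(J)}$. By \eqref{monotone}, the term of $F$ is contained in the term of $\phi(F)$.
\end{proof}

For $c\ge1$, the functor $VX=[X,\dots,X]$ with $c+1$ entries is the kernel of the reflection to the Birkhoff subcategory of objects that are $c$-nilpotent in the sense of the Higgins commutator (see \cite{GGV}). For $c=1$ these are the abelian objects.

\begin{corollary}\label{nilpotent}
For this functor, $[P]$ is the join of the Higgins commutators $[K_{J_1},\dots,K_{J_r}]$, where $r\ge c+1$ and $J_1,\dots,J_r$ are pairwise disjoint, possibly empty, subsets with union $n$. In particular, \eqref{abformula} holds for abelianisation.
\end{corollary}
\begin{proof}
Consider such a list, and let $C=\coprod_aK_{J_a}$. By \eqref{monotone}, applied in $C$ to the identity functor, $\bigcap_aK[c_a]\le VC$. Hence $[K_{J_1},\dots,K_{J_r}]=[K_{J_1},\dots,K_{J_r}]_V$. Merging the empty sets by \eqref{monotone}, we see that this lies in $[P]$.

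Conversely, let $F$ be a splitting and $C=\coprod_{J\in F}K_J$. Let $C'$ be the coproduct of $c+1$ copies of $C$, with idempotents $c_{J,b}$ for $J\in F$ and $0\le b\le c$. By definition, the codiagonal $\nabla\colon C'\to C$ maps $W=\bigcap_bK[\prod_Jc_{J,b}]$ onto $VC$. It intertwines $\prod_bc_{J,b}$ with $c_J$. By Lemma~\ref{idempotents},
\[
\bigcap_JK[Vc_J]=\nabla\Bigl(W\cap\bigcap_JK\Bigl[\prod_bc_{J,b}\Bigr]\Bigr)=\bigvee_G\nabla(C'_G),
\]
where $G\subseteq F\times\{0,\dots,c\}$ runs through the subsets that project onto both factors. The image of $C'_G$ in $P_n$ is a Higgins commutator with $|G|\ge c+1$ entries, in which every $K_J$ with $J\in F$ occurs. Enlarging the repeated occurrences to $K_\varnothing$ gives a term of the stated form.

Finally, by \eqref{monotone}, two empty sets in a list of length $r>c+1$ may be merged. So the join is finite, and for $c=1$ it reduces to \eqref{abformula}.
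\end{proof}

\begin{example}
For $n=1$ we recover the commutator $[K[p_0],X,\dots,X]$ of \cite{GGV}. For $n=2$ and $c=1$, with $K=K[p_0]$ and $L=K[p_1]$, we recover the join $[K\cap L,X]\vee[K,L]\vee[K,L,X]$ of \cite{HV}. For $n=3$ and $c=1$ there are nine terms, the longest being $[K[p_0],K[p_1],K[p_2],X]$.
\end{example}

\begin{proposition}\label{irredundant}
For every splitting $F$ of $n\geq1$ with at least two members, there is an $n$-fold presentation in a semi-abelian variety for which \eqref{abformula} becomes false when the term of $F$ is omitted.
\end{proposition}
\begin{proof}
Let $F=\{J_1,\dots,J_r\}$, and consider the variety of real vector spaces with an $r$-linear operation $\omega$. In a coproduct, $\bigcap_aK[c_a]$ is the image of the linear map $\prod_a(1-c_a)$. Hence a Higgins commutator is spanned by the values of the $\omega$-monomials whose arguments come from its entries and which use every entry.

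Let $Y$ have basis $y_1,\dots,y_r,z$, with $\omega(y_1,\dots,y_r)=z$ and all other values on basis vectors zero. Put $Q_n=Y$. For $S\neq n$, let $Q_S$ be the quotient of $Y$ by the span of $z$ and the $y_a$ with $J_a\not\subseteq S$. As a cube of vector spaces, $Q$ is a direct sum of cubes that equal $\mathbb R$ on the supersets of a fixed set and vanish elsewhere. So it is an $n$-fold extension. Its $K_J$ is spanned by $z$ and the $y_a$ with $J\subseteq J_a$.

The term of $F$ contains $z$. If the term of a splitting $F'$ with at least two members is nonzero, there is a surjection $\phi\colon\{1,\dots,r\}\to F'$ with $\phi(a)\subseteq J_a$ for all $a$. The $\phi(a)$ have union $n$ and the $J_a$ are disjoint, so $\phi(a)=J_a$ and $F'=F$.

Now construct a cover $P\to Q$ with $P_\varnothing=Q_\varnothing$, choosing for each other $P_S$ a free algebra mapping onto $M_SP\times_{M_SQ}Q_S$. By Lemma~\ref{onto}(1) it maps $[P]$ onto $[Q]\ne0$, while it kills all terms other than that of $F$.
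\end{proof}

\section{Invariance}

We return to an arbitrary category $\Cc$. In this section nothing is assumed about the functor $V$.

\begin{lemma}\label{efface}
Let $P$ be an $n$-fold extension.
\begin{enumerate}
\item For each $i<n$ there is a cover $h\colon P'\to P$ with $h^-=1$ in direction $i$ and $h_*(\Delta P')\le G_iP$.
\item There is a cover $h\colon P'\to P$ with $h_*=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$ there is nothing to prove. Let $n\ge1$ and assume (2) for $n-1$. Choose a cover $k\colon U\to P^+$ with $k_*=0$, and let $P'$ be the composite $U\to P^+\to P^-$. Then $h=(k,1)$ is a cover, and $\Delta P'\to\Delta P\to\Delta P^+$ factors through $k_*$. This proves (1).

For (2), work in direction $0$ and let $\widetilde P=(\pi_1\colon R_0P\to P^+)$. The arrow $(\pi_2,\delta_0P)\colon\widetilde P\to P$ is a cover. The endomorphism $(s\pi_1,1)$ of $\widetilde P$ induces zero on $Z(\widetilde P)$. By Lemma~\ref{baer} it also induces the identity on $G_0\widetilde P$, so $G_0\widetilde P=0$. Now apply (1) to $\widetilde P$.
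\end{proof}

\begin{theorem}\label{local}
Let $0\le m\le n$, and let $f,g\colon P\to Q$ be arrows of $n$-fold extensions which agree on $\Pc(m)$. Then there is a cover $h$ of $P$, equal to the identity on $\Pc(m)$, such that $(fh)_*=(gh)_*$.
\end{theorem}
\begin{proof}
We use downward induction on $m$, the case $m=n$ being trivial. Let $m<n$ and take faces in direction $m$. The families $\Pc(m+1)$ and $\{S\mid m\notin S\}$ are closed under subsets and meet in $\Pc(m)$. On their union $D$ there is thus a natural transformation which equals $g$ on the first and $f$ on the second. By Lemma~\ref{lifting}(1) it extends to $v\colon P'\to Q$, for some cover $h_1\colon P'\to P$ which is the identity on $D$.

The arrows $v$ and $gh_1$ agree on $\Pc(m+1)$. By induction there is a cover $h_2\colon P''\to P'$, the identity on $\Pc(m+1)$, with $(vh_2)_*=(gh_1h_2)_*$. The arrows $vh_2$ and $fh_1h_2$ agree on $P''^-$, so by Lemma~\ref{baer} they induce the same arrow on $G_mP''$. Lemma~\ref{efface}(1) provides a cover $h_3$ of $P''$ with $h_3^-=1$ such that $h_{3*}$ lands in $G_mP''$. For $h=h_1h_2h_3$ we obtain $(fh)_*=(vh_2h_3)_*=(gh)_*$.
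\end{proof}

\begin{corollary}\label{invariance}
Let $P$ be an $n$-fold presentation of $A$, and $Q$ any $n$-fold extension of $A'$. Every arrow $a\colon A\to A'$ extends to an arrow $f\colon P\to Q$, and $f_*$ depends only on $a$. In particular, any two $n$-fold presentations of $A$ have canonically isomorphic Hopf formulae.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lifting}(1) with $D=\{\varnothing\}$, and Theorem~\ref{local} with $m=0$. The covers they provide have sections, by Lemma~\ref{lifting}(2).
\end{proof}

By Example~\ref{birkhoff}, this contains the invariance theorem of \cite[Section 5]{Ev}.

\begin{remark}
Barr-exactness of $\Ac$ has served here only to make $[P]$ a kernel. Suppose that $\Cc=\Ac$ is merely homological and that $V$ is the kernel of a natural transformation $1\Rightarrow I$. Then $t$ identifies $\bigcap_iK[e_i]$ with $K_n$, and $[P]$ is the kernel of $Z(P)\le K_n\to\cub P\to I\cub P$. So the corollary also holds for every reflection of a homological category, such as that of topological groups.
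\end{remark}

\section{Homology without projectives}

Enlarging the universe if necessary, we regard $\Cc$ and $\Ac$ as small. The category $\Pro\Ac$ of pro-objects contains $\Ac$ as a full subcategory and is semi-abelian \cite{JJ}.

Let $u\colon X\to Y$ be an arrow between pro-objects $X=(X_i)$ and $Y=(Y_j)$. A \emph{representative} of $u$ is an arrow $r\colon X_i\to Y_j$ that commutes with $u$ and the projections. The representatives form a level presentation of $u$, on which images are computed levelwise \cite[Appendix]{AM}. Hence a subobject $L\le Y$ lies in $\im u$ as soon as, for every representative $r$, the arrow $L\to Y_j$ factors through $\im r$. For each $j$ it suffices to test the composites of one fixed representative with the transition arrows of $X$.

Let $B$ be an $m$-fold extension and $q\ge0$. We write $\Ext^q(B)$ for the category of $(m+q)$-fold extensions whose restriction to $\Pc(m)$ is $B$, with the arrows that are the identity on $B$. It has a terminal object $cB$, given by $(cB)_S=B_{S\cap m}$. Each arrow $P\to cB$ is a cover, as one sees by collapsing the last $q$ directions one at a time.

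Identify two parallel arrows of $\Ext^q(B)$ when they induce the same arrow on Hopf formulae. The resulting category is cofiltered, by Lemma~\ref{lifting}(1) and Theorem~\ref{local}. The same two results give:
\begin{equation}\label{cofinal}
\parbox{0.85\textwidth}{for each $f\colon Q\to P$ in $\Ext^q(B)$ there is a cover $h\colon P'\to P$ in $\Ext^q(B)$ such that $h_*$ factors through $f_*$.}
\end{equation}

\begin{definition}
We write $D_qB$ for the pro-object $(\Delta P)_{P\in\Ext^q(B)}$. For an object $A$ of $\Cc$ and $n\ge1$, we put $H_{n+1}(A)=D_nA$.
\end{definition}

Thus $D_0B=\Delta B$, which vanishes when $m=0$. If $P$ is an $n$-fold presentation of $A$, then the projection $H_{n+1}(A)\to\Delta P$ is an isomorphism, by Corollary~\ref{invariance}. So we recover the usual homology wherever that is defined by a Hopf formula. If $A$ is projective, then $cA$ is a presentation and $H_{n+1}(A)=0$.

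Let $b\colon B'\to B$ be an arrow of $m$-fold extensions and $P\in\Ext^q(B)$. Pulling back $P\to cB$ along $cB'\to cB$ gives an object $b^*P$ of $\Ext^q(B')$ and an arrow $b^*P\to P$, which is a cover if $b$ is. These arrows represent an arrow $b_*\colon D_qB'\to D_qB$. Any $P'\to P$ that extends $b$, with $P'\in\Ext^q(B')$, factors through $b^*P$, and hence also induces a representative of $b_*$. In particular, $D_q$ is a functor.

Now let $B$ be an $(m+1)$-fold extension. For the rest of this section all faces are taken in direction $m$, and $b=\delta_mB\colon B^+\to B^-$. We define two further arrows.
\begin{itemize}
\item The category $\Ext^q(B)$ is a subcategory of $\Ext^{q+1}(B^-)$. Restricting indices gives $\partial\colon D_{q+1}B^-\to D_qB$.
\item For $R\in\Ext^q(B^+)$, the cover $\overline R=(R\to cB^+\to cB^-)$ is an object of $\Ext^q(B)$. The arrows $\Delta\overline R\to\Delta R$ represent an arrow $\gamma\colon D_qB\to D_qB^+$. Every $P\in\Ext^q(B)$ maps canonically to $\overline{P^+}$, so $\Delta P\to\Delta P^+$ is a representative of $\gamma$.
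\end{itemize}

\begin{theorem}\label{les}
If $V$ preserves extensions, then for every $q\ge0$ the sequence
\[
D_{q+1}B^+\xrightarrow{\ b_*\ }D_{q+1}B^-\xrightarrow{\ \partial\ }D_qB\xrightarrow{\ \gamma\ }D_qB^+\xrightarrow{\ b_*\ }D_qB^-
\]
is exact in $\Pro\Ac$.
\end{theorem}
\begin{proof}
\emph{At $D_qB^+$.} For $T\in\Ext^q(B^-)$, the cover $P=(b^*T\to T)$ lies in $\Ext^q(B)$. The zero composite $\Delta P\to\Delta P^+\to\Delta T$ represents $b_*\gamma$, so $b_*\gamma=0$.

Conversely, let $R\in\Ext^q(B^+)$ and let $P\to\overline R$ be an arrow of $\Ext^q(B)$. The projection $K[b_*]\to\Delta P^+$ lands in the kernel of $\Delta P^+\to\Delta P^-$, which is the image of $\Delta P$ by Lemma~\ref{onto}(1). So $K[b_*]\to\Delta R$ factors through the image of the representative $\Delta P\to\Delta R$ of $\gamma$.

\emph{At $D_qB$.} For $R\in\Ext^q(B^+)$, Lemma~\ref{efface}(1) gives an arrow $Q\to\overline R$ of $\Ext^{q+1}(B^-)$ for which $\Delta Q\to\Delta\overline R\to\Delta R$ is zero. So $\gamma\partial=0$.

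Conversely, let $P\in\Ext^q(B)$ and let $Q\to P$ be an arrow of $\Ext^{q+1}(B^-)$. It factors as $Q\to P'\to P$, where
\[
P'=(Q^-\times_{P^-}P^+\to Q^-)
\]
and $P'\to P$ lies in $\Ext^q(B)$. The projection $K[\gamma]\to\Delta P'$ lands in $G_mP'$, which is the image of $G_mQ$ by Lemma~\ref{onto}(2). So $K[\gamma]\to\Delta P$ factors through the image of $\Delta Q$.

\emph{At $D_{q+1}B^-$.} For $P\in\Ext^q(B)$, the identity of $P^+$ is an object of $\Ext^{q+1}(B^+)$ with zero Hopf formula, and $(1,\delta_mP)$ maps it to $P$, extending $b$. So $\partial b_*=0$.

Conversely, let $Q\in\Ext^{q+1}(B^-)$ and let $R\to b^*Q$ be an arrow of $\Ext^{q+1}(B^+)$. By \eqref{cofinal} we may assume that it is a cover. Then $R\to Q$ is a cover, and hence so is $R^-\to Q^-$. Put
\[
P=(R^-\to Q^-)\in\Ext^q(B),\qquad Q'=(R^+\to R^-\to Q^-)\in\Ext^{q+1}(B^-).
\]
The arrow $R\to Q$ factors as $R\to Q'\to Q$, with $Q'\to Q$ in $\Ext^{q+1}(B^-)$. Also, $(\delta_mR,1)\colon Q'\to P$ is a cover in $\Ext^{q+1}(B^-)$. The projection $K[\partial]\to\Delta Q'$ lands in the kernel of $\Delta Q'\to\Delta P$. By Lemma~\ref{onto}(1), this kernel is the image of $Z(Q')\cap K[Vr_m]=Z(R)$. So $K[\partial]\to\Delta Q$ factors through the image of $\Delta R$.
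\end{proof}

\section{The higher Hopf formulae}

Let $X'\le X$ in a semi-abelian category, and let $(Y_a)$ be a finite family of objects. We say that $X$ is \emph{filtered over $X'$ by} the $Y_a$ if there is a chain of subobjects from $X'$ to $X$, each normal in the next, whose successive quotients are, in some order, subquotients of the $Y_a$, one for each $a$. Here a subquotient is a regular quotient of a subobject. When $X'=0$ we do not mention it.

By taking inverse and direct images of a chain, one sees that subobjects and regular quotients of an object filtered by the $Y_a$ are filtered by them too. Hence, if $X\to Y\to W$ is exact and $X$ and $W$ are filtered by two families, then $Y$ is filtered by their disjoint union.

\begin{lemma}\label{vertices}
Suppose that $V$ preserves extensions. For an $m$-fold extension $U$ and $q\geq0$, the pro-object $D_qU$ is filtered by the $D_{q+m-|S|}(U_S)$, $S\subseteq m$.
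\end{lemma}
\begin{proof}
This is trivial for $m=0$. The induction step follows from the exact sequence $D_{q+1}U^-\to D_qU\to D_qU^+$.
\end{proof}

\begin{theorem}\label{main}
Let $\Cc$ be any category with a class of extensions, and let $V\colon\Cc\to\Ac$ preserve extensions. Let $P$ be any $n$-fold extension of an object $A$, with $n\ge1$, and let $\theta\colon H_{n+1}(A)\to\Delta P$ be the projection.
\begin{enumerate}
\item The kernel of $\theta$ is filtered by the $H_{n-|T|+2}(P_T)$, $\varnothing\ne T\subseteq n$.
\item The object $\Delta P$ is filtered over $\im\theta$ by the $H_{n-|T|+1}(P_T)$, $\varnothing\ne T\subsetneq n$.
\end{enumerate}
Thus $\theta$ is a monomorphism under \eqref{M} and a regular epimorphism under \eqref{E}. All $n$-fold extensions of $A$ that satisfy both conditions have canonically isomorphic Hopf formulae, namely $H_{n+1}(A)$.
\end{theorem}
\begin{proof}
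Let $P^{(m)}$ be the restriction of $P$ to $\Pc(m)$. For $m<n$, let $U^{(m)}$ be the domain of $\delta_mP^{(m+1)}$, whose codomain is $P^{(m)}$. The vertices of $U^{(m)}$ are the $P_T$ with $\max T=m$. Theorem~\ref{les} gives exact sequences
\[
D_{n-m}U^{(m)}\longrightarrow D_{n-m}P^{(m)}\xrightarrow{\ \partial_m\ }D_{n-m-1}P^{(m+1)}\longrightarrow D_{n-m-1}U^{(m)}.
\]
Each $\partial_m$ is a restriction of indices, so $\theta=\partial_{n-1}\cdots\partial_0$.

By Lemma~\ref{vertices}, with $T=S\cup\{m\}$, the kernel of $\partial_m$ is filtered by the $D_{n-|T|+1}(P_T)$ with $\max T=m$. Likewise, the image of $\partial_m$ is normal, and its cokernel is filtered by the $D_{n-|T|}(P_T)$ with $\max T=m$.

The kernels of the composites $\partial_m\cdots\partial_0$ form a chain from $0$ to $K[\theta]$, whose successive quotients embed in the $K[\partial_m]$. The images of the composites $\partial_{n-1}\cdots\partial_m$ form a chain from $\im\theta$ to $\Delta P$, each normal in the next, whose successive quotients are regular quotients of the cokernels of the $\partial_m$. Refine both chains. Every nonempty $T$ occurs for exactly one $m$, and in the second chain $T=n$ contributes $D_0(P_n)=0$.
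\end{proof}

Together with Corollary~\ref{nilpotent}, this gives the theorem of Brown and Ellis in every semi-abelian category.

\begin{corollary}
Take homology with respect to abelianisation in any semi-abelian category. If $P$ is an $n$-fold extension of $A$ that satisfies \eqref{M} and \eqref{E}, then
\[
H_{n+1}(A)\cong\frac{[P_n,P_n]\cap K_n}{\bigvee_F[K_J\mid J\in F]},
\]
where $F$ runs through the splittings of $n$ with at least two members. For an arbitrary Birkhoff subcategory, the same holds with numerator $[P_n]\cap K_n$ and the denominator of Theorem~\ref{denominator}.
\end{corollary}

For an individual cube the vanishing conditions need not be necessary. As general hypotheses, however, each of them is needed, already in the setting of \cite{Ev}.

\begin{proposition}\label{sharp}
There is a Birkhoff subcategory of an abelian category with enough projectives with the following property. For every $n\geq1$ and every single one of the conditions in \eqref{M} (respectively, in \eqref{E}), some $n$-fold extension satisfies all the other conditions in \eqref{M} and \eqref{E}, while $\theta$ is not a monomorphism (respectively, not an epimorphism).
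\end{proposition}
\begin{proof}
Consider unbounded chain complexes over a field $k$, and the subcategory of complexes concentrated in degree $0$. Write $h_j$ for ordinary homology, and $k[j]$ for the field placed in degree $j$. The projectives are the acyclic complexes. The subcomplex $VX$ agrees with $X$ in nonzero degrees and consists of the boundaries in degree $0$.

Let $P$ be an $n$-fold extension and $K=K_n$. The functor $V$ is additive and $\bigcap_iK[e_i]\cong K$ is a direct summand of $\cub P$, so $[P]=VK$. Therefore $\Delta P$ is the kernel of $h_0K\to h_0P_n$. Furthermore, by induction on $n$, the total complex
\begin{equation}\label{total}
0\longrightarrow K\longrightarrow P_n\longrightarrow\bigoplus_{|S|=n-1}P_S\longrightarrow\cdots\longrightarrow P_\varnothing\longrightarrow0
\end{equation}
is exact. For a presentation of $A$, dimension shifting now gives $H_{n+1}(A)\cong h_nA$.

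Fix a nonempty $T\subseteq n$ and put $p=n-|T|$. In both examples below, each vertex that is not specified is an acyclic complex mapping onto $M_SP$.

For \eqref{M}, take $P_\varnothing=k[n]$ and $P_T=M_TP$. The total kernel of the face $\Pc(T)$ is zero. The sequence \eqref{total} for this face shows that $P_T$ has homology only in degree $p+1$, so only the condition $H_{p+2}(P_T)=0$ fails. Dividing \eqref{total} for $P$ by the sequence of the face leaves an exact sequence in which all terms other than $K$ are acyclic. So $K$ is acyclic and $\Delta P=0$, whereas $H_{n+1}(P_\varnothing)\cong k$.

For \eqref{E}, where $p\geq1$, take $P_S=0$ for $S\not\supseteq T$, and $P_T=k[p]$. Only the condition $H_{p+1}(P_T)=0$ fails. By \eqref{total}, $h_0K\cong h_pP_T$. Since $P_n$ is acyclic, $\Delta P\cong k$, whereas $H_{n+1}(P_\varnothing)=0$.
\end{proof}

\begin{remark}
The hypothesis on $V$, which Corollary~\ref{invariance} does not need, cannot be removed from Theorem~\ref{main}. Let $V$ send an abelian group to its largest divisible subgroup. It vanishes on free abelian groups, so all homology is zero. Yet the Hopf formula of $\mathbb Q\to\mathbb Q/\mathbb Z$ is $\mathbb Z$.
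\end{remark}

\begin{remark}
Nor can pro-objects be avoided. Let $\Lambda=k\oplus\mathfrak m$, with $\mathfrak m$ infinite-dimensional and $\mathfrak m^2=0$. Take $VX=\mathfrak mX$ on the abelian category $\Ac$ of finite-dimensional $\Lambda$-modules. For a subspace $\mathfrak n\le\mathfrak m$ of finite codimension, the extension $\Lambda/\mathfrak n\to k$ has Hopf formula $\mathfrak m/\mathfrak n$. By Theorem~\ref{main} with $n=1$, all these modules are quotients of $H_2(k)$, which is therefore not an object of $\Ac$.
\end{remark}

\begin{remark}
For a general functor $V$ that preserves extensions, the Hopf formulae compute the expected derived functors; the argument is that of \cite{EGV}. Let $X_\bullet\to A$ be a simplicial resolution by projectives. Its truncations are higher extensions \cite{EGoV}. Let $P$ be the $n$-fold one, with initial vertex $X_{n-1}$. The next truncation is a cover $U\to P$, where $U$ is an $n$-fold presentation of the projective object $X_0$. So $[U]=Z(U)$, which is the $n$-th object of the Moore complex of $VX_\bullet$. By Lemma~\ref{onto}(1), $[P]$ is its image under the differential. Hence $H_{n+1}(A)$ is the homology in degree $n-1$ of the Moore complex of $VX_\bullet$, augmented over $VA$.
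\end{remark}

\end{document}
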